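\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Fpbar}{\overline{\mathbb F}_p}
\newcommand{\cO}{\mathcal O}
\newcommand{\fm}{\mathfrak m}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Disc}{Disc}
\DeclareMathOperator{\rad}{rad}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of an improved Schmidt bound on the number of\\
number fields of bounded discriminant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that, for $n\geq 4$, there are
$O(X^{\frac{n+2}{4}-\frac{1}{2n-2}+\epsilon})$ number fields of degree $n$ and
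absolute discriminant less than $X$. This recovers, and slightly sharpens, a
theorem of Bhargava, Shankar, and Wang. The proof uses Hecke's theorem that the
class of the different is a square to reduce the main step to linear algebra
modulo a prime.
\end{abstract}

\section{Introduction}

Write $N_n(X)$ for the number of degree $n$ number fields $K$, taken up to
isomorphism, with $|\Disc(K)|<X$. Schmidt~\cite{Sch} showed that
$N_n(X)\ll_n X^{(n+2)/4}$. In 2022, Bhargava, Shankar, and Wang~\cite{BSW}
lowered the exponent as follows.

\begin{theorem}[Bhargava--Shankar--Wang]\label{thBSW}
Let $n\geq 6$ and $g=\lfloor (n-1)/2\rfloor$. Then
\[
N_n(X)\ll_{n,\epsilon}
X^{\frac{n+2}{4}-\frac{1}{2n-2}+\frac{1}{2^{2g}(2n-2)}+\epsilon}.
\]
\end{theorem}

The true order of $N_n(X)$ is expected to be $X$. This is classical for $n=2$,
and is known for $n=3,4,5$ by work of Davenport--Heilbronn~\cite{DH} and
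Bhargava~\cite{B4,B5}. For large $n$, much smaller exponents than Schmidt's
were found by Ellenberg--Venkatesh~\cite{EV}, Couveignes~\cite{Cou}, and Lemke
Oliver--Thorne~\cite{LT}; the last of these bounds overtakes Schmidt's at
$n=95$. Independently of~\cite{BSW}, Anderson, Gafni, Hughes, Lemke Oliver,
Lowry-Duda, Thorne, Wang, and Zhang~\cite{AGH} obtained the exponent
$\frac{n+2}{4}-\frac{1}{4n-4}+\epsilon$ for all $n\geq6$.

Both \cite{BSW} and \cite{AGH} depend on the count of distinguished orbits of
an orthogonal group carried out in~\cite{SF1}. To this, \cite{BSW} adds a
resolvent of degree $2^{2g}$ and the quantitative Hilbert irreducibility
theorem of Castillo and Dietmann~\cite{CD}, while \cite{AGH} adds a study of
$p$-adic Fourier transforms. Our purpose is to give a proof that needs none of
these tools. It also removes the term involving $g$.

\begin{theorem}\label{thmain}
Let $n\geq 4$. Then
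\[
N_n(X)\ll_{n,\epsilon} X^{\frac{n+2}{4}-\frac{1}{2n-2}+\epsilon}.
\]
\end{theorem}

For sextic fields, the exponent $61/32$ of Theorem~\ref{thBSW} thus becomes
$19/10$.

\begin{remark}
{\bf (a)} Besides basic algebraic number theory and geometry of numbers, we
quote two results. One is Hecke's theorem of 1923 on the different
(Theorem~\ref{thHecke}). The other is Schmidt's bound \eqref{eqimprim} for
imprimitive fields, which \cite{BSW} and \cite{AGH} also quote.

{\bf (b)} The paper \cite{BSW} also contains estimates for general polynomials
whose discriminant has a large square factor. We neither use nor reprove those
estimates.
\end{remark}

\paragraph*{Methods.}
Put $H=X^{1/(2n-2)}$, so that the bound to be proved is
$H^{n(n+1)/2-2+\epsilon}$. As in \cite{Sch}, the essential case is that of a
{\it primitive} field $K$, one whose only proper subfield is $\Q$. Such a field
is generated by an algebraic integer $\alpha$ whose conjugates are $O(H)$.
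There are $O(H^{n(n+1)/2})$ possibilities for the minimal polynomial of
$\alpha$, and allowing for the translates $\alpha+k$ saves one factor of $H$.
This is Schmidt's bound. Following \cite{BSW,AGH}, we save a second factor of
$H$ by studying the index $m=[\cO_K:\Z[\alpha]]$.

If all prime factors of $m$ are $O(H^{n-1})$, it is enough to vary the constant
term of the polynomial. The real difficulty is a larger prime $p\mid m$. By
Hecke's theorem, the {\it whole} ring $\cO_K$ acts by self-adjoint operators on
a unimodular lattice of rank $n$. Thus $\alpha$ is represented by a symmetric
matrix, and there are again about $H^{n(n+1)/2}$ such matrices to consider.
Since $\cO_K$ acts and $p\mid m$, the operator $\alpha$ has an eigenspace of
dimension at least two modulo $p$. As a result, the last diagonal entry of the
matrix is nearly determined by the other entries. This saves the second factor
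of $H$.

Several of the ingredients have been used before. Lifting polynomials to
symmetric matrices is the central idea of \cite{SF1}, although the lift used
there is a different one. The relation between pairs of symmetric matrices and
square roots of the inverse different is part of Wood's
parametrization~\cite{Wood}; see also Swaminathan~\cite{Swa}. The argument of
\S3 is an explicit case of the sieve of Ekedahl~\cite{Ek}, and the plan of
converting a condition modulo $p^2$ into one to which this sieve applies is due
to Bhargava~\cite{geo}. In \S2, the division into cases by the radical of the
index comes from \cite{AGH}, and Lemma~\ref{lemfixed} merges a real and a
$p$-adic argument from \cite[\S2, \S5]{BSW}. The step we believe to be new is
the use of Hecke's theorem to treat the large primes.

\paragraph*{Organization.}
In \S2 we count polynomials whose index has no large prime factor. In \S3 we
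show how a repeated eigenvalue modulo a large prime constrains one entry of a
symmetric matrix. In \S4 we attach symmetric matrices to a number field, and in
\S5 we count these matrices and deduce Theorem~\ref{thmain}.

Throughout, $n\geq4$ and $X=H^{2n-2}$ with $H\geq2$. Implied constants may
depend on $n$ and $\epsilon$. We write $\omega(m)$ and $\rad(m)$ for the number
and the product of the primes dividing $m$, and we use the standard bound
$n^{\omega(m)}\ll m^\epsilon$.

\section{The number of monic polynomials whose index has no large prime factor}

Let $f(x)=x^n+a_1x^{n-1}+\cdots+a_n\in\Z[x]$ have discriminant $\Delta(f)$.
When $f$ is irreducible, let $K_f=\Q[x]/(f)$, and let $m(f)$ be the index of
$\Z[x]/(f)$ in the ring of integers of $K_f$. Then
$\Delta(f)=m(f)^2\Disc(K_f)$. In the next two lemmas, the integers
$a_1,\ldots,a_{n-1}$ are fixed.

\begin{lemma}\label{lemDed}
Let $p$ be a prime. The integers $a_n$ for which $f$ is irreducible and
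$p\mid m(f)$ lie in at most $n^2$ residue classes modulo $p^2$.
\end{lemma}

\begin{proof}
This is trivial if $p\mid n$, so suppose that $p\nmid n$. By Dedekind's
criterion in the form given by Uchida~\cite{Uch}, if $p\mid m(f)$, then
$f\in\fm^2$ for some maximal ideal $\fm=(p,u(x))$ of $\Z[x]$, where $u$ is
monic and irreducible modulo $p$. (Otherwise every local ring of $\Z[x]/(f)$
above $p$ would be regular, hence integrally closed.)

It follows that $f'\in\fm$. Since $f'$ is fixed and has degree $n-1$ modulo
$p$, there are at most $n-1$ possibilities for $\fm$. Reducing modulo $u$ shows
that $\fm^2\cap\Z=p^2\Z$, so each $\fm$ determines $a_n$ modulo $p^2$.
\end{proof}

\begin{lemma}\label{lemfixed}
Let $m$ be a positive integer. There are $O(m^\epsilon H^2)$ integers $a_n$ for
which $m^2\mid\Delta(f)$ and $|\Delta(f)|\leq m^2H^{2n-2}$.
\end{lemma}

\begin{proof}
The discriminant is $\pm n^n$ times the product of the values of $f$ at the
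roots of $f'$. Hence
\[
\Delta(f)=\pm n^n(a_n-s_1)\cdots(a_n-s_{n-1}),
\]
where the $s_i\in\overline\Q$ do not depend on $a_n$. For $v=\infty$ and for
each prime $v\mid m$, extend $|\cdot|_v$ to $\overline\Q$, and record an index
$i(v)$ for which $|a_n-s_{i(v)}|_v$ is least. Then
\begin{equation}\label{eqnear}
\bigl|n^n(a_n-s_{i(v)})^{n-1}\bigr|_v\leq|\Delta(f)|_v.
\end{equation}
The recorded indices divide the integers being counted into at most
$(n-1)^{\omega(m)+1}\ll m^\epsilon$ classes.

Put $\ell=(m^2/n^n)^{1/(n-1)}$. If $a\neq a'$ belong to the same class, then
\eqref{eqnear} and the ultrametric inequality give $m^2\mid n^n(a-a')^{n-1}$,
so $|a-a'|\geq\ell$. By \eqref{eqnear} with $v=\infty$, every member of the
class is within $\ell H^2$ of $s_{i(\infty)}$. The class therefore has at most
$2H^2+1$ members.
\end{proof}

\begin{proposition}\label{propsmooth}
Fix $C\geq1$. Consider the irreducible monic $f\in\Z[x]$ of degree $n$ whose
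roots have absolute value at most $CH$ and for which $|\Disc(K_f)|<X$. The
number of these $f$ such that no prime factor of $m(f)$ exceeds $CH^{n-1}$ is
$O_C(H^{n(n+1)/2-1+\epsilon})$.
\end{proposition}

\begin{proof}
We let implied constants depend on $C$. We have $a_i\ll H^i$, so it suffices to
fix $a_1,\ldots,a_{n-1}$ and show that $O(H^{n-1+\epsilon})$ values of $a_n$
occur. Note that $m(f)\leq|\Delta(f)|^{1/2}\leq M$, where
$M=(2CH)^{n(n-1)/2}$.

Suppose first that $\rad(m(f))\geq H$. Then $m(f)$ has a squarefree divisor $q$
with $H\leq q\leq CH^{n-1}$. Indeed, if some prime factor is at least $H$, we
take that prime. If not, we multiply distinct prime factors until the product
first reaches $H$, at which point it is less than $H^2$. By Lemma~\ref{lemDed}
and the Chinese remainder theorem, the number of $a_n$ in this case is
\[
\ll\sum_{H\leq q\leq CH^{n-1}}n^{2\omega(q)}\Bigl(\frac{H^n}{q^2}+1\Bigr)
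\ll H^{n-1+\epsilon}.
\]

Suppose next that $\rad(m(f))<H$. The number of $m\leq M$ with a given radical
$q$ is at most
\[
\sum_{\rad(m)=q}(M/m)^{\epsilon}
=M^\epsilon\prod_{p\mid q}\frac1{p^\epsilon-1}\ll M^\epsilon.
\]
As $\epsilon$ is arbitrary, there are $O(H^{1+\epsilon})$ possibilities for
$m(f)$. By Lemma~\ref{lemfixed}, they account for $O(H^{3+\epsilon})$ values of
$a_n$ in all. This is enough because $n\geq4$.
\end{proof}

\section{Pairs of symmetric matrices that are special at a large prime}

Let $A=(a_{ij})$ and $B=(b_{ij})$ be symmetric $n\times n$ integer matrices
with $\det A=\pm1$. We call $(A,B)$ {\it special at} a prime $p$ if, for some
$r\in\Fpbar$, the kernel of $B-rA$ on $\Fpbar^{\,n}$ has dimension at least two
and contains a vector whose last coordinate is nonzero.

\begin{proposition}\label{propline}
Let $Y\geq2$ and $Z\geq1$. Fix $A$ and all entries of $B$ other than $b_{nn}$,
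and suppose that all the fixed entries have absolute value at most $Y$. Then
there are $O((Z/H+1)\log Y)$ integers $b_{nn}\in[-Z,Z]$ for which $\det(xA-B)$
is irreducible over $\Q$ and $(A,B)$ is special at some prime $p>H$.
\end{proposition}

\begin{proof}
Write $b=b_{nn}$, let $T_b=A^{-1}B$, and let $e$ be the last column of
$A^{-1}$. Then $T_bv=T_0v+bv_ne$ for every column vector $v$. By induction on
$k$, the vector $T_b^ke-T_0^ke$ lies in the span of $e,T_0e,\ldots,T_0^{k-1}e$.
Hence the integer
\[
P=\det(e,\,T_be,\,\ldots,\,T_b^{n-1}e)
\]
does not depend on $b$, and $|P|\leq Y^{O(1)}$. We may assume that
$\det(xA-B)$ is irreducible for some $b$. For that $b$, no nonzero proper
subspace of $\Q^n$ is stable under $T_b$, and so $P\neq0$.

Suppose that $(A,B)$ is special at $p$, with $r$ as in the definition. The
kernel of $B-rA$ has dimension at least two, so it contains a vector $w\neq0$
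with $w_n=0$. We make three observations, working over $\Fpbar$.

First, $p\mid P$. Indeed, by symmetry $w^\top AT_b=w^\top B=rw^\top A$, and so
$w^\top AT_b^ke=r^kw_n=0$ for all $k\geq0$. Thus the nonzero row vector
$w^\top A$ annihilates every column of the matrix defining $P$.

Second, $T_0w=T_bw=rw$. Hence $r$ is one of the at most $n$ eigenvalues of the
fixed matrix $T_0$ modulo $p$.

Third, $p$ and $r$ determine $b$ modulo $p$. Indeed, let $B$ and $B'$
correspond to $b$ and $b'$, and suppose that $(B-rA)v=(B'-rA)v'=0$ with
$v_nv_n'\neq0$. Then
\[
0=v^\top(B'-rA)v'-v'^{\top}(B-rA)v=(b'-b)v_nv_n'.
\]

There are therefore $O(\log Y)$ choices for $p>H$, then at most $n$ choices for
$r$, and then $O(Z/H+1)$ choices for $b$.
\end{proof}

\section{A lift from number fields to pairs of symmetric matrices}

Let $K$ be a primitive field of degree $n$ with $|\Disc(K)|<X$. For
$\beta\in K$, put $|\beta|=\max_\sigma|\sigma(\beta)|$, where $\sigma$ runs
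over the $n$ embeddings $K\to\C$. Choose linearly independent elements
$\alpha_0,\ldots,\alpha_{n-1}$ of $\cO_K$ attaining its successive minima for
this norm, and put $\lambda_i=|\alpha_i|$. Since $|\beta|\geq1$ for all nonzero
$\beta\in\cO_K$, we may take $\alpha_0=1$. Minkowski's second
theorem~\cite[Chapter VIII]{Cas} gives
\begin{equation}\label{eqMink}
1=\lambda_0\leq\lambda_1\leq\cdots\leq\lambda_{n-1},\qquad
\lambda_1\cdots\lambda_{n-1}\ll|\Disc(K)|^{1/2}<H^{n-1}.
\end{equation}
Set $\alpha=\alpha_1$. Then $|\alpha|\ll H$, and $K=\Q(\alpha)$ because $K$ is
primitive.

Our lift comes from the following result \cite[Theorem 176]{Hecke}.

\begin{theorem}[Hecke]\label{thHecke}
The class of the different $\mathfrak d$ of a number field is a square in the
ideal class group.
\end{theorem}

Accordingly, choose a fractional ideal $I$ of $\cO_K$ and $\delta\in K^\times$
with $\delta I^2=\mathfrak d^{-1}$. For $x,y\in K\otimes\R$, define
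\[
\langle x,y\rangle=\Tr(\delta xy),\qquad
\|x\|^2=\sum_\sigma|\sigma(\delta)|\,|\sigma(x)|^2.
\]
The dual of $I$ under this pairing is $\delta^{-1}\mathfrak d^{-1}I^{-1}=I$, so
the pairing is integral and unimodular on $I$. For $\beta\in K$, we have
$\langle\beta x,y\rangle=\langle x,\beta y\rangle$ and
$\|\beta x\|\leq|\beta|\,\|x\|$.

As coordinates on $K\otimes\R$, take $|\sigma(\delta)|^{1/2}\sigma(x)$ for each
real $\sigma$, and the real and imaginary parts of
$\sqrt{2\sigma(\delta)}\,\sigma(x)$ for one $\sigma$ from each complex
conjugate pair. In these coordinates $\|\cdot\|$ is the standard Euclidean
norm, and the pairing is diagonal with entries $\pm1$. It follows that $I$ has
covolume $1$ and that the linear form $\langle\,\cdot\,,y\rangle$ has norm
$\|y\|$. In particular, $|\langle x,y\rangle|\leq\|x\|\,\|y\|$.

Choose a reduced basis $e_1,\ldots,e_n$ of $I$, so that
$\|e_1\|\leq\cdots\leq\|e_n\|$ and $\prod\|e_i\|\ll1$. Let $h$ and $t_i$ be
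obtained by rounding $\lambda_1$ and $\|e_i\|$ up to the nearest numbers of the
form $2^k$ with $k\in\Z$. We call $(h,t_1,\ldots,t_n)$ the {\it shape} of $K$.
It satisfies
\[
1\leq h\ll H,\qquad t_1\leq\cdots\leq t_n,\qquad t_1\cdots t_n\ll1.
\]
The next lemma follows from the usual transference argument.

\begin{lemma}\label{lemshape}
For $1\leq j\leq n$, we have
\[
\text{\rm(a)}\quad 1\leq t_jt_{n+1-j}\ll1;\qquad\qquad
\text{\rm(b)}\quad \lambda_{n-j}t_1t_j\geq1.
\]
In particular, $t_n\geq1$ and $H^{-(n-1)/2}\ll t_j\ll H^{(n-1)/2}$.
\end{lemma}

\begin{proof}
The orthogonal complement of $e_1,\ldots,e_j$ has dimension $n-j$. So among any
$n+1-j$ linearly independent vectors of $I$, there is a vector $y$ such that
$\langle e_i,y\rangle$ is a nonzero integer for some $i\leq j$. For this
vector, $t_j\|y\|\geq1$.

Taking the vectors $e_1,\ldots,e_{n+1-j}$ gives the lower bound in (a). The
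upper bound follows because $\prod_j t_jt_{n+1-j}\ll1$. Taking the vectors
$\alpha_0e_1,\ldots,\alpha_{n-j}e_1$ gives (b). Finally, $t_n^2\geq t_1t_n\geq1$,
while $t_1^2\geq1/\lambda_{n-1}\gg H^{-(n-1)}$ and $t_n\ll1/t_1$.
\end{proof}

Now define symmetric integer matrices
\[
A_K=(\langle e_i,e_j\rangle),\qquad B_K=(\langle e_i,\alpha e_j\rangle).
\]
Then $\det A_K=\pm1$, and $A_K^{-1}B_K$ is the matrix of multiplication by
$\alpha$ on $I$. The following proposition is the key step.

\begin{proposition}\label{propspecial}
There is a constant $C\geq1$, depending only on $n$, such that $(A_K,B_K)$ is
special at every prime $p>CH^{n-1}$ that divides $[\cO_K:\Z[\alpha]]$.
\end{proposition}

\begin{proof}
By unimodularity, there is an $e\in I$ such that $\langle x,e\rangle$ is the
last coordinate of $x$ in the basis $e_1,\ldots,e_n$. Since $I$ has covolume
$1$, this coordinate is $\pm\det(e_1,\ldots,e_{n-1},x)$. Hadamard's inequality
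therefore gives $\|e\|\leq t_1\cdots t_{n-1}\ll1/t_n\leq1$. Applying Hadamard's
inequality again, and using \eqref{eqMink}, we obtain
\[
[I:\cO_Ke]\leq\prod_{i=0}^{n-1}\|\alpha_ie\|\leq CH^{n-1}
\]
for a suitable $C$. Hence, for $p>CH^{n-1}$, the image of $\cO_Ke$ spans
$\bar I=I\otimes\Fpbar$.

Suppose also that $p\mid[\cO_K:\Z[\alpha]]$. Then $u(\alpha)\in p\cO_K$ for
some $u\in\Z[x]$ that has degree less than $n$ and is nonzero modulo $p$.
Because $I$ is an $\cO_K$-module, $u(\alpha)$ annihilates $\bar I$. The minimal
polynomial of $\alpha$ on $\bar I$ thus has degree less than $n$. By the Jordan
normal form, $\alpha$ has an eigenspace $E\subset\bar I$ of dimension at least
two. If $r$ is its eigenvalue, then $E$ is the kernel of $B_K-rA_K$.

It remains to show that the last coordinate does not vanish on $E$. Since
$\cO_K$ is commutative, it preserves $E$. So if $\langle E,e\rangle=0$, then
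$\langle E,\cO_Ke\rangle=0$, and hence $\langle E,\bar I\rangle=0$. This
contradicts unimodularity.
\end{proof}

\section{Proof of the main result}

For each primitive field $K$ of degree $n$ with $|\Disc(K)|<X$, make the
choices of \S4 once and for all. Let $C$ be as in
Proposition~\ref{propspecial}, enlarged so that $|\alpha|+H\leq CH$ for all
these fields. Call $K$ {\it rough} if $[\cO_K:\Z[\alpha]]$ has a prime factor
greater than $CH^{n-1}$.

We count rough fields one shape at a time, beginning with the sizes of the
boxes in which their matrices lie. For the shape $(h,t_1,\ldots,t_n)$ of a
field $K$, put
\[
U=\prod_{i<j}\frac{t_j}{t_i},\qquad V=\prod_{i\leq j}\max(1,ht_it_j).
\]

\begin{lemma}\label{lembox}
We have $\prod_{i\leq j}\max(1,t_it_j)\ll U$ and $V\ll h^nH^{n(n-1)/2}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lemshape}(a), we have $t_it_j\ll1$ when $i+j\leq n+1$, and
$1\leq t_it_j\ll t_j/t_{n+1-i}$ when $i+j\geq n+1$. The ratios $t_j/t_{n+1-i}$
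with $i+j>n+1$ correspond to distinct factors of $U$, and every factor of $U$
is at least $1$. This proves the first bound.

Next, $\prod_{i\leq j}t_it_j=(t_1\cdots t_n)^{n+1}\ll1$, so
\[
V\ll h^{n(n+1)/2}\prod_{i\leq j}\max\Bigl(1,\frac1{ht_it_j}\Bigr).
\]
The factors with $i+j\geq n+1$ equal $1$. Each remaining factor has $i\leq n/2$
and $j\leq n-1$, and is at most $\lambda_{n-j}/\lambda_1$ by
Lemma~\ref{lemshape}(b). Since $\lambda_1>h/2$, we deduce from \eqref{eqMink}
that
\[
V\ll h^{n(n+1)/2}
\Bigl(\prod_{j=1}^{n-1}\frac{\lambda_{n-j}}{\lambda_1}\Bigr)^{n/2}
\ll h^{n(n+1)/2}(H/h)^{n(n-1)/2}=h^nH^{n(n-1)/2}.\qedhere
\]
\end{proof}

\begin{proposition}\label{proprough}
The number of rough fields of a given shape is $O(H^{n(n+1)/2-2}\log H)$.
\end{proposition}

\begin{proof}
Let $S$ be the set of pairs $(A,B)$ of symmetric integer matrices with
\[
\det A=\pm1,\qquad |a_{ij}|\leq n^2t_it_j,\qquad |b_{ij}|\leq2n^2ht_it_j,
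\]
such that $\det(xA-B)$ is irreducible and $(A,B)$ is special at some prime
$p>H$. By Lemma~\ref{lembox}, there are $O(U)$ choices for $A$. There are
$O(V/(ht_n^2))$ choices for the entries of $B$ other than $b_{nn}$.
Proposition~\ref{propline}, with $Y=H^{O(1)}$ and $Z=2n^2ht_n^2$, then leaves
$O(t_n^2\log H)$ choices for $b_{nn}$. Hence
\begin{equation}\label{eqS}
\#S\ll h^{-1}UV\log H.
\end{equation}

We claim that each rough field $K$ of the given shape yields $hU$ elements of
$S$. Choose integers $0\leq k<h$ and $0\leq c_{ij}<t_j/t_i$ for $i<j$, which
can be done in $hU$ ways. Put
\[
e_j'=e_j+\sum_{i<j}c_{ij}e_i,\qquad
A=(\langle e_i',e_j'\rangle),\qquad B=(\langle e_i',(\alpha+k)e_j'\rangle).
\]
Since $\|e_j'\|\leq nt_j$ and $|\alpha+k|\leq2h$, the entries obey the required
bounds. Up to sign, $\det(xA-B)$ is the minimal polynomial of $\alpha+k$. The
change of basis preserves the last coordinate, and translation by $k$ preserves
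eigenspaces. So Proposition~\ref{propspecial} shows that $(A,B)\in S$.

Suppose that two choices give the same pair. Comparing traces of $A^{-1}B$
shows that they have the same $k$. The linear map of $K$ carrying one basis to
the other then commutes with $\alpha$, and so is $K$-linear. It fixes $e_1$,
and is therefore the identity. This proves the claim.

Each of these pairs determines $K\cong\Q[x]/(\det(xA-B))$. By \eqref{eqS},
Lemma~\ref{lembox}, and the bound $h\ll H$, the number of rough fields of the
given shape is thus at most
\[
\frac{\#S}{hU}\ll h^{-2}V\log H\ll h^{n-2}H^{n(n-1)/2}\log H
\ll H^{n(n+1)/2-2}\log H.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmain}]
By Lemma~\ref{lemshape}, only $O((\log H)^{n+1})$ shapes occur.
Proposition~\ref{proprough} therefore shows that there are
$O(H^{n(n+1)/2-2+\epsilon})$ rough fields.

If $K$ is primitive but not rough, then the minimal polynomials of $\alpha+k$,
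for the integers $0\leq k<H$, are distinct and are all counted in
Proposition~\ref{propsmooth}. There are at least $H$ of them, and each
determines $K$. So there are also $O(H^{n(n+1)/2-2+\epsilon})$ such fields.
Since
\[
H^{n(n+1)/2-2}=X^{\frac{n+2}{4}-\frac1{2n-2}},
\]
the primitive fields satisfy the required bound.

For the remaining fields, we use Schmidt's estimate for towers
\cite[(1.2)]{Sch}. Every step in a nontrivial tower has degree at most $n/2$,
and the estimate gives
\begin{equation}\label{eqimprim}
\#\{K\text{ imprimitive of degree }n:\ |\Disc(K)|<X\}
\ll X^{\frac{n+4}{8}+\epsilon}.
\end{equation}
As $\frac{n+4}8=\frac{n+2}4-\frac n8$ and $\frac n8>\frac1{2n-2}$, the theorem
follows.
\end{proof}

\end{document}
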